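# Local data inverse problems for the Hodge Laplacian with critical potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the relative-to-absolute or absolute-to-relative map of the Hodge Laplacian, measured on any nonempty open part of the boundary, determines a matrix potential in $L^{n/2}$. The result holds on every compact connected oriented Riemannian manifold with boundary of dimension $n\ge3$. The potential need not be Hermitian and may mix forms of different degrees. The main step is a Carleman estimate in two variables that allows critical potentials.

## 1. Introduction

The model for the problems studied here is the scalar Calderón problem. In its Schrödinger form, one tries to recover $q$ from the Cauchy data of solutions of $(-\Delta+q)u=0$. For Euclidean domains of dimension $n\ge3$ and full data, uniqueness goes back to [SU]. When only part of the boundary is accessible, the known results include the following.

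- Uniqueness holds under geometric conditions on the manifold and the measurement sets [KSU], [I], [KS].
- An arbitrary boundary patch determines a smooth metric up to isometry [O1].
- On any fixed manifold, an arbitrary patch determines a bounded complex scalar potential [CFKU, Corollary 1.6].
- On any fixed manifold with $n\ge3$, an arbitrary patch determines a real scalar potential in $L^{n/2}$ [CJLT].

Less is known for systems. A smooth metric and a unitary connection on the trivial bundle of rank two, with no potential, are recovered from one patch in [O2]. The Hodge Laplacian with a potential was studied by Chung, Salo and Tzou [CST]. They determine a continuous potential on a Euclidean domain, or on a three dimensional submanifold of a product $\mathbb R\times M_0$ with $M_0$ simple. Their input and observation sets together cover the boundary.

The aim of this paper is to remove all of these geometric restrictions, and to replace continuity by the scale invariant condition $Q\in L^{n/2}$. The proof works on any Hermitian vector bundle. It therefore also extends the uniqueness theorem of [CJLT] to complex and matrix potentials, and to Neumann-to-Dirichlet data. The metric is assumed known throughout.

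Two ideas come from earlier work. Continuing a mixed Green kernel towards the diagonal is the strategy of [O1], [O2]. Estimating this kernel by integration by parts, using the convexity of the distance in a negatively curved conformal metric, is due to [CFKU]. Sections 7 and 4 give the versions that we need. The integration by parts does not control $L^{n/2}$ potentials. Our main technical contribution, in Sections 5 and 6, is to combine it with a restriction estimate for an ultrahyperbolic operator. No theorem of [O1], [O2], [CFKU] or [CJLT] is assumed.

Section 2 states the results and Section 3 contains notation and auxiliary lemmas. The Carleman estimate is proved in Sections 4–6. The mixed kernel is constructed in Section 7, and its singularity is analyzed in Section 8. Section 9 proves the uniqueness theorems, and Section 10 proves the lemmas of Section 3.

## 2. Statement of results

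Let $(M,g)$ be a smooth compact connected oriented manifold with nonempty boundary, of dimension $n\ge3$. Let $-\Delta=d\delta+\delta d$ act on complex graded forms, let $t$ be the tangential trace, and let $Q\in L^{n/2}(M,\operatorname{End}\Lambda M)$. When the corresponding boundary problems for $(-\Delta+Q)u=0$ are well posed, we have the maps
$$N_Q^{RA}(tu,t\delta u)=(t{*u},t\delta{*u}),\qquad N_Q^{AR}(t{*u},t\delta{*u})=(tu,t\delta u).$$

We avoid assuming well-posedness by using Cauchy data. Put $\mathfrak a(u,v)=(du|dv)+(\delta u|\delta v)$. For a weak solution $u\in H^1$, define $Bu\in H^{-1/2}(\partial M)$ by
$$\langle Bu,v|_{\partial M}\rangle=\mathfrak a(u,v)+(Qu|v),\qquad v\in H^1 .$$
For smooth $u$ this is $i_\nu du-\nu\wedge\delta u$. Given an orthogonal bundle projection $\pi$ over $\partial M$ and an open set $\Gamma\subset\partial M$, let
$$C_Q^\pi(\Gamma)=\{(u|_\Gamma,Bu|_\Gamma):\ u\text{ is a solution, and }\pi u,\ (1-\pi)Bu\text{ are supported in }\Gamma\}.$$
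If $\pi$ takes the tangential part, then $(\pi u,(1-\pi)Bu)$ is equivalent to the relative data $(tu,t\delta u)$. If $\pi$ takes the normal part, it is equivalent to the absolute data.

**Theorem 2.1.** *Let $\Gamma\subset\partial M$ be nonempty and open, let $\pi$ be the tangential or the normal projection, and let $Q_1,Q_2\in L^{n/2}(M,\operatorname{End}\Lambda M)$. If $C^\pi_{Q_1}(\Gamma)\subset C^\pi_{Q_2}(\Gamma)$, then $Q_1=Q_2$.*

*In particular, let $\Gamma_D,\Gamma_N\subset\partial M$ be open sets that intersect. If $N^{RA}_{Q_1}$ and $N^{RA}_{Q_2}$ are defined and agree on $\Gamma_N$ for all data supported in $\Gamma_D$, then $Q_1=Q_2$. The same holds for $N^{AR}$.*

For a Hermitian bundle $E$ with a smooth unitary connection, define the Cauchy data of $\nabla^*\nabla+Q$ in the same way, with $\mathfrak a(u,v)=(\nabla u|\nabla v)$. Now $\pi=1$ gives local Dirichlet-to-Neumann data and $\pi=0$ gives local Neumann-to-Dirichlet data.

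**Theorem 2.2.** *Let $\pi\in\{0,1\}$ and $Q_1,Q_2\in L^{n/2}(M,\operatorname{End}E)$. If $C^\pi_{Q_1}(\Gamma)\subset C^\pi_{Q_2}(\Gamma)$ for some nonempty open $\Gamma$, then $Q_1=Q_2$.*

Theorem 2.1 contains the three uniqueness theorems of [CST]. Their sets $\Gamma_\pm$ both contain the zero set of $\partial_\nu x_1$. This set meets every boundary component, since otherwise that closed hypersurface would project locally diffeomorphically into the transversal manifold with boundary.

The exponent $n/2$ is the smallest $p$ for which every $Q\in L^p$ gives a bounded form on $H^1$. The condition $\Gamma_D\cap\Gamma_N\neq\emptyset$ cannot be omitted (compare [DKN]). Indeed, on a cylinder $[0,1]\times\Sigma$ with $\Sigma$ closed, the positive potentials $q(x_1)$ and $q(1-x_1)$ have the same Dirichlet-to-Neumann map from one end to the other, by separation of variables and symmetry of that map. Let $Q_1,Q_2$ act by these functions on $0$-forms and by the identity in other degrees.

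Both theorems reduce to a local statement. Let $O\subset\mathbb R^n$ be a ball centered at $0$, with a metric $g=dx_n^2+\sum_{i,j<n}g_{ij}(x)\,dx_idx_j$ that is Euclidean at $0$. Let $P_j=\nabla^*\nabla+Q_j$ in $O$, with $Q_j\in L^{n/2}$. A *Green operator* for $P_j$ is a continuous map $G_j:H^{-1}_{\rm comp}\to H^1_{\rm loc}$ with $P_jG_j=G_jP_j=I$ on compactly supported sections.

**Theorem 2.3.** *Let $\Omega=\{x\in O:x_n<c_0|x'|^2\}$, where $c_0>0$. Suppose that $Q_1=Q_2$ in $\Omega$, and that $P_1,P_2$ have Green operators whose kernels agree on $\Omega\times\Omega$. Then $Q_1=Q_2$ near $0$.*

For a kernel $U(x,y)\in\operatorname{Hom}(E_y,E_x)$, let $\mathcal P_1$ denote $P_1$ acting in $x$, and let $\mathcal P_2$ denote the transpose of $P_2$ acting in $y$. Put $2^*=2n/(n-2)$ and $N=80(n+4)$. Our Carleman estimate is the following.

**Theorem 2.4.** *There are $\Lambda,R_0,s_0,C>0$ with the following property. Let $s\ge s_0$, $a>0$, and*
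$$h=h(x)=e^{s\psi(x_n)},\qquad \psi(x_n)=x_n-\Lambda x_n^2 .$$
*Suppose that $U$ is supported in $\{|x|\le R_0,\ |x-y|\le s^{-N}\}$, and that $U\in H^1_{\rm loc}$ and $\mathcal P_jU\in L^2_{\rm loc}$ off the diagonal. Then*
$$\big\|1_{|x-y|>4ah}\,h^{-3/4}|x-y|^{-1/4}U\big\|_{L^{2^*}_xL^2_y}\le C\sum_{j=1}^2\big\|1_{|x-y|>ah/2}\,h^{-3/4}|x-y|^{3/4}\mathcal P_jU\big\|_{L^2}.$$

To prove Theorem 2.3, we take the kernel equal to $G_1$ for $y\in\Omega$ and to $G_2$ for $x\in\Omega$. We continue it to all pairs $x\ne y$ near the origin, which gives no bound at the diagonal. Theorem 2.4 requires no such bound, and it shows that the singularity is weaker than that of a dipole. This forces $P_1=P_2$.

## 3. Notation and identities

Unmarked norms are $L^2$ norms. The Hölder and Sobolev inequalities give, for compactly supported $u$,
$$\||Q|^{1/2}u\|^2\lesssim\|Q\|_{L^{n/2}}\|\nabla u\|^2. \tag{3.1}$$
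For kernels this holds with $Q(x)$ or $Q(y)$. By fixing $x-y$, we may also replace $\nabla$ by $\partial_x+\partial_y$.

Solutions always belong to $H^1_{\rm loc}$. By (3.1), the Caccioppoli inequality holds uniformly on small balls. A *joint solution* is a kernel with $\mathcal P_1U=\mathcal P_2U=0$. The square integrable joint solutions on $A\times D$ form the Hilbert tensor product of the two spaces of square integrable solutions.

We use two formulas for a conformal change $e^{2b}g$. The first is
$$\operatorname{Hess}_{e^{2b}g}\varphi=\operatorname{Hess}_g\varphi-db\otimes d\varphi-d\varphi\otimes db+\langle db,d\varphi\rangle g. \tag{3.2}$$
If $b=b(x_n)$, the curvature of the plane with $g$-orthonormal basis $e_1,e_2$ satisfies
$$e^{2b}\sec=\sec_g-b'\sum_i\operatorname{Hess}x_n(e_i,e_i)-\vartheta b''-(1-\vartheta)(b')^2, \tag{3.3}$$
where $\vartheta=\sum_i(e_ix_n)^2\in[0,1]$.

Let $\rho(x,y)$ be a Riemannian distance, away from the diagonal and the cut locus. We identify tangent spaces by parallel transport along the geodesic from $x$ to $y$, and write $\perp$ for components orthogonal to it. Suppose $\sec\le-c_1<0$ along this geodesic. The second variation formula bounds $\operatorname{Hess}\rho$ below by $\int(|Z'|^2+c_1|Z|^2)$, where $Z$ is the normal Jacobi field with end values $\xi^\perp,\eta^\perp$. Thus the Hessian is positive definite in $(\xi^\perp,\eta^\perp)$, and if $c_1\rho^2\le1$,
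$$\operatorname{Hess}\rho\big((\xi,\eta),(\xi,\eta)\big)\gtrsim\rho^{-1}|\xi^\perp-\eta^\perp|^2+c_1\rho\,(|\xi^\perp|^2+|\eta^\perp|^2). \tag{3.4}$$

The next four lemmas are proved in Section 10. The first is the form of the estimate of [KRS] used in [H].

**Lemma 3.1.** *Uniformly in $R>0$,*
$$\|u\|_{L^{2^*}(\mathbb R^n)}^2\lesssim\int\big||\xi|^2-R^2+2iR\xi_1\big|\,|\hat u|^2\,d\xi .$$

We call $\varphi$ a *Carleman weight* if $d\varphi\ne0$ and its Hessian has positive trace on every two-plane containing $\nabla\varphi$. By (3.2), this is a conformally invariant condition. For open sets $A_0,A'\subset A$, we say that $(A_0,A',A)$ has *exponent* $\alpha\in(0,1)$ for an equation if its solutions satisfy
$$\|u\|_{A'}\le C\|u\|_{A_0}^\alpha\|u\|_A^{1-\alpha}.$$
The value of $C$ will never matter.

**Lemma 3.2.** *Let $\chi\in C_c^\infty(A)$ equal $1$ on $A'$, and let $\varphi$ be a Carleman weight near $\operatorname{supp}\chi$. Suppose $\operatorname{supp}d\chi=S_0\cup S_1$, with $S_j$ compact and $S_0\subset A_0$. Assume $\varphi\ge0$ on $A'$, $\varphi\le a$ on $S_0$, and $\varphi\le-b$ on $S_1$, where $a,b>0$. Then $(A_0,A',A)$ has every exponent less than $b/(a+b)$, for $P_j$ and for its transpose.*

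The weight $|x|^{-1}$ in normal coordinates gives a three ball inequality. Hence solutions have the unique continuation property from open sets. Applying this in each variable gives the same property for joint solutions.

The next lemma is a cross theorem of the type in [Z].

**Lemma 3.3.** *Suppose $(A_0,A',A)$ has exponent $\alpha$ for $\mathcal P_1$, and $(D_0,D',D)$ has exponent $\beta$ for $\mathcal P_2$, with $\alpha+\beta>1$. If $K$ is a square integrable joint solution on $(A\times D_0)\cup(A_0\times D)$, then some joint solution on $A'\times D'$ agrees with $K$ on $A'\times(D'\cap D_0)$.*

**Lemma 3.4.** *Let $\rho$ be the distance of a complete simply connected metric of negative curvature that is conformal to $g$ near two points $x_0\ne y_0$. A joint solution defined near $(x_0,y_0)$ on the side $\rho>\rho(x_0,y_0)$ extends to a neighbourhood of $(x_0,y_0)$.*

## 4. Carleman estimates and integration by parts

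By (3.3), we can fix $\Lambda$ large and $R_0$ small so that, for $|x|<3R_0$ and large $s$, we have $\frac12\le\psi'\le2$ and
$$\hat g=h^{-2}g\quad\text{has}\quad\sec\le-sh^2.$$
In this section all geometric quantities refer to $\hat g$. Kernels have compact support in $\{|x|<2R_0,\ |x-y|<2s^{-N}\}$. There $h(x)\simeq h(y)$, and the distance $\rho$ satisfies
$$|x-y|/(2h)\le\rho\le2|x-y|/h,\qquad sh\rho\lesssim s^{1-N}.$$
Near a point $z$, the metric $s^2h(z)^2\hat g$ has uniformly bounded derivatives in the coordinates $s(x-z)$. Thus the local length scale of $\hat g$ is $(sh)^{-1}$, and $\rho$ is smooth off the diagonal.

Let $D_1,D_2$ be the nonnegative connection Laplacians of $\hat g$ in $x$ and $y$. Let $\Theta(x,y)\simeq1$ be the Jacobian of $\exp_x$ at $\exp_x^{-1}y$, which is symmetric in $x,y$. In polar coordinates,
$$dA:=\Theta^{-1}dV(x)\,dV(y)=\rho^{n-1}d\rho\,d\omega\,dV(x).$$
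Set $\mu=0$ for $\rho\le a$, and for $\rho>a$ put
$$\mu=\rho^{1/2}e^{-2(\rho/a-1)^{-3}},\qquad k=\frac{\rho\mu'}{2\mu}=\frac14+\frac{3\rho/a}{(\rho/a-1)^4}.$$
Finally, define $d\nu=\mu\rho^{-1}dA$ and
$$\mathcal E(u)=\int\Big(|\nabla_xu+\nabla_yu|^2+sh^2\rho^2\big(|\nabla_x^\perp u|^2+|\nabla_y^\perp u|^2\big)\Big)d\nu .$$
Constants in Sections 4 and 6 are independent of $s$ and $a$.

**Lemma 4.1.** *Let $u_*(x)^2=\int|u|^2\mu\rho^{n-2}\,d\rho\,d\omega$. Then*
$$\int s^2h^2|u|^2d\nu+\|h^{1-n/2}u_*\|_{L^{2^*}(dx)}^2\lesssim\mathcal E(u).$$
*The same holds with $x,y$ interchanged, and with any nonnegative weight $\mu(\rho)$.*

*Proof.* Move $x$ at unit speed, keeping $\omega$ parallel and $\rho$ fixed. The corresponding Jacobi field has $Z'(0)=0$. So $Z(\rho)-Z(0)$ is normal to the geodesic and has length $O((sh\rho)^2)$. Since $(sh\rho)^4\le sh^2\rho^2$, differentiating $u_*$ gives
$$\int h^{2-n}|\partial u_*|^2dx\lesssim\mathcal E(u).$$
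As $-\partial_nh^{2-n}\ge\frac s2h^{2-n}$, integration by parts in $x_n$ bounds $s^2\int h^{2-n}u_*^2\,dx$ by the same quantity. This is the first term. For the second, apply the Sobolev inequality to $h^{1-n/2}u_*$. ∎

**Proposition 4.2.** *If $u$ is smooth on $\{\rho>a\}$ and $s$ is large, then*
$$\mathcal E(u)\lesssim\int\rho^2|(D_1-D_2)u|^2d\nu .$$

*Proof.* We will only use $\mu'\ge\mu/(2\rho)$. Multiplying $\mu$ by increasing cutoffs and using monotone convergence, we may assume that it vanishes near $\rho=a$.

Let $J(\xi,\eta)=(\xi,-\eta)$ and $X=J\nabla\rho$. Then $X\rho=0$. The polar formula for the Laplacian, used in each variable, gives $\operatorname{div}X=X\log\Theta$. Consequently $Y=\mu X$ is divergence free for $dA$. Note that $Y=J\nabla\Phi(\rho)$ with $\Phi'=\mu$.

Put $v=\Theta^{1/2}u$ and $\Box v=\Theta\operatorname{div}(\Theta^{-1}J\nabla v)$. Since $|\nabla^j\Theta|\lesssim(sh)^j$,
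$$|\Box v|\lesssim|(D_1-D_2)u|+s^2h^2|v| .$$
Pair $\Box v$ with $\nabla_Yv$ and integrate by parts. The integral of $Y\langle\nabla v,J\nabla v\rangle$ vanishes, and we obtain
$$\int\operatorname{Hess}\Phi(J\nabla v,J\nabla v)\,dA=-\operatorname{Re}\int\Big(\langle\Box v,\nabla_Yv\rangle+\langle J\nabla v,\mathcal R(\cdot,Y)v\rangle\Big)dA .$$
Here $\mathcal R=O(h^2)$ is the curvature of the product bundle. It is a sum of two-forms on the two factors, so only the $\perp$ components of $\nabla v$ occur in the last term.

The integrand on the left is $\mu'|\nabla_Xv|^2+\mu\operatorname{Hess}\rho(J\nabla v,J\nabla v)$. By (3.4), its integral dominates $\mathcal E(v)$. The Cauchy–Schwarz inequality now yields
$$\mathcal E(v)\lesssim\int\rho^2|(D_1-D_2)u|^2d\nu+\int\big((sh\rho)^2+s^{-3}\big)s^2h^2|v|^2d\nu .$$
Lemma 4.1 absorbs the last term, and also gives $\mathcal E(u)\lesssim\mathcal E(v)$. ∎

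## 5. The model case

In this section we work in $\mathbb R^n\times\mathbb R^n$, with $m=(x+y)/2$ and $w=x-y$. Let $0<r\le1$, let $k$ be a large constant, and put
$$\tau=k/r,\qquad\ell=k^{-9/20},\qquad B_j=\{|m|<j\ell,\ |w|<jr\ell\}.$$
All cutoffs are fixed functions of $(m/\ell,w/(r\ell))$. Let $W=W_1(x)+W_2(y)$, where $W_j\ge0$ and $\|W_j\|_{L^{n/2}}\lesssim\varepsilon\le1$. We assume that $W_j\gtrsim H$ wherever $W_j\neq0$, for some $H\ge1$.

**5.1. The operators.** Put $L_+=-\Delta_x-\Delta_y$ and $L_-=-\Delta_x+\Delta_y=-2\nabla_m\cdot\nabla_w$, and let
$$S=(L_++64\tau^2)^{-1},\qquad\Pi=64\tau^2S.$$
Taking the Fourier transform in $m$, we define an inverse of $L_-$ by
$$\widehat{Gf}(\theta,w)=\frac1{2i\,\theta\cdot e}\int_0^\infty\hat f(\theta,w+\sigma e)\,d\sigma,\qquad e=\operatorname{sgn}(\theta_1)\frac\theta{|\theta|}.$$

Let $t\in\{\tau/4,4\tau\}$. If $\kappa$ is dual to $w$, conjugation by $e^{tw_1}$ turns $G$ into the locally integrable multiplier $1/p$, where
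$$p=2\theta\cdot\kappa+2it\theta_1.$$
It is important that $G$ itself does not depend on $t$. The conjugated operator $S$ has symbol of size $(\tau^2+|\theta|^2+|\kappa|^2)^{-1}$. For $|\gamma|\le2$, the conjugated kernel of $\partial^\gamma\Pi^2$ has $L^1$ norm $O(\tau^{|\gamma|})$, because the Bessel kernel decays at the rate $8\tau>\sqrt2\,t$.

Define
$$\mathcal N_0(u)=\|e^{tw_1}u\|,\qquad\mathcal N_{j+1}(u)=\mathcal N_j(\nabla_mu)+k\,\mathcal N_j(u).$$

**Lemma 5.1.** *Let $f$ and a cutoff $\chi$ be supported in $B_3$. For $|\gamma|\le2$,*
$$\mathcal N_1(\chi\Pi^2G\partial^\gamma f)\lesssim r\ell\,\tau^{|\gamma|}\mathcal N_0(f), \tag{5.1}$$
$$\mathcal N_0(W^{1/2}\Pi^2GW^{1/2}f)\lesssim\varepsilon\,\mathcal N_0(f), \tag{5.2}$$
$$\mathcal N_1(\chi\Pi^2GW^{1/2}f)\lesssim(\varepsilon k\ell)^{1/2}\mathcal N_0(f). \tag{5.3}$$

*Proof.* We conjugate all operators and use unweighted norms.

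For fixed $\theta$, the operator $G$ integrates along lines in $w$ against a kernel bounded by $1/|\theta|$. After a Fourier transform in every variable except $m_1$, it is instead a convolution in $m_1$ with a kernel bounded by $1/t$. Hence, on every translate $B'$ of $B_4$,
$$\|\nabla_mGf\|_{B'}\lesssim r\ell\|f\|,\qquad k\|Gf\|_{B'}\lesssim\frac{k\ell}\tau\|f\|=r\ell\|f\|.$$
Convolving with the kernel of $\partial^\gamma\Pi^2$ proves (5.1). The adjoint operators obey the same bounds.

Let $\alpha,\beta$ be dual to $x,y$. Then $\theta=\alpha+\beta$ and $\operatorname{Re}p=|\alpha|^2-|\beta|^2$. Put $q=1+(|\alpha|+|\beta|)/\tau$, and let $\perp$ denote the last $n-1$ components. For $\xi=(\theta_1,\alpha^\perp)$ and $R=|\beta^\perp|$ we have
$$\big||\xi|^2-R^2+2iR\xi_1\big|\lesssim|\operatorname{Re}p|+(|\alpha|+|\beta|)|\theta_1|\lesssim q|p| .$$
For fixed $\beta$, the variable $\xi$ is a translate of $\alpha$. Thus Plancherel's theorem in $y$, Minkowski's inequality and Lemma 3.1 give $\|v\|^2_{L^{2^*}_xL^2_y}\lesssim\int q|p||\hat v|^2$. The same holds with $x,y$ interchanged, so
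$$\|W^{1/2}v\|^2\lesssim\varepsilon\int q|p||\hat v|^2 . \tag{5.4}$$
The symbol of $\Pi^2G$ is $O(1/(q|p|))$. Therefore (5.4) and its dual give (5.2).

We prove (5.3) by duality. Let $D$ be either $k$ or a component of $\nabla_m$. For $f$ supported in $B_3$, put $v=\chi'(D\Pi^2G)^*f$, where $\chi'$ equals $1$ on $B_3$ and is supported in $B_4$. The first paragraph gives $\|q\hat v\|\lesssim r\ell\|f\|$. Commuting the operator with symbol $\bar p$ through $\chi'$, we also get
$$\|\bar p\,\hat v\|\lesssim\|(D\Pi^2)^*f\|+\frac\tau{r\ell}\,r\ell\|f\|\lesssim\tau\|f\|.$$
By (5.4), $\|W^{1/2}v\|^2\lesssim\varepsilon\tau r\ell\|f\|^2=\varepsilon k\ell\|f\|^2$. ∎

**5.2. Variable coefficients.** Consider
$$L_1=-a^{ij}(x)\partial_{x_i}\partial_{x_j}+A_1+V_1,\qquad L_2=-b^{ij}(y)\partial_{y_i}\partial_{y_j}+A_2+V_2,$$
where $A_1,A_2$ are first order matrix operators. We assume that:

- $a^{ij}$, $b^{ij}$ and the coefficients of $A_1,A_2$ are bounded in $C^\infty$;
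- $a^{ij}-\delta^{ij}$ and $b^{ij}-\delta^{ij}$ vanish at $0$ together with their first derivatives;
- $a^{ij}-b^{ij}=O(r)$ in $C^\infty$;
- $|V_j|\lesssim H+W$.

**Proposition 5.2.** *Suppose $k^{-1}$, $\varepsilon$ and $rH$ are sufficiently small. Let $u\in H^1(B_3)$ and $f=(L_1u,L_2u)\in L^2$. Put $\varpi=\min(e^{\tau w_1/4},e^{4\tau w_1})$ and $Z=\varpi(|\nabla_mu|+k|u|)$. Then*
$$\|W^{1/2}u\|_{B_1\cap\{|w|<1/\tau\}}\lesssim r\|\varpi f\|_{B_2}+\|Z\|_{B_2\cap\{|w|\ge r\ell\}}+k(H^{-1/4}+rH)\|Z\|_{B_2\cap\{|m|\ge\ell\}} .$$

*Proof.* Take a cutoff $\chi$ supported in $B_3$ and equal to $1$ on $B_2$. For a pair $F=(F_1,F_2)$ supported in $B_3$, set
$$\mathbf RF=\chi\big[(1+\Pi)S(F_1+F_2)+\Pi^2G(F_1-F_2)\big].$$
Since $SL_+=1-\Pi$, we have $v=\mathbf R(-\Delta_xv,-\Delta_yv)$ for $v$ supported in $B_2$.

If $F_1\pm F_2=\sum_{|\gamma|\le2}\partial^\gamma F^\pm_\gamma$ with $F_\gamma^\pm$ supported in $B_3$, then
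$$\mathcal N_j(\mathbf RF)\lesssim\sum_\gamma\Big(r\ell\tau^{|\gamma|}\mathcal N_{j-1}(F^-_\gamma)+\tau^{|\gamma|-2}\mathcal N_j(F^+_\gamma)\Big),\qquad j=1,2. \tag{5.5}$$
This follows from (5.1), since the multipliers commute with $\nabla_m$. Using $k\le\tau$ and $\tau^{-1}\le r\ell$, we also have
$$\mathcal N_j(\mathbf R\partial^\gamma F)\lesssim r\ell\tau^{|\gamma|}\mathcal N_{j-1}(F),\qquad|\gamma|\le1. \tag{5.6}$$

*Step 1: absorbing the coefficients.* For $v$ supported in $B_2$, write
$$v=T_0v+T_1v+\mathbf R(L_1v,L_2v),$$
where $T_1v=-\mathbf R(V_1v,V_2v)$ and $T_0$ contains the smooth errors.

On $B_3$ we have $a^{ij}(x)-b^{ij}(y)=O(r\ell^2)$. The difference of the two smooth errors therefore has the form
$$\partial^2\big(O(r\ell^2)v\big)+\partial\big(O(\ell^2)\nabla_mv\big)+\partial\big(O(1)v\big)+O(1)v .$$
Their sum has the form $\partial^2(O(\ell^2)v)+\partial(O(1)v)+O(1)v$. Here and below, each $m$ derivative of a coefficient costs at most a factor $\ell^{-1}\le k$. By (5.5),
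$$\mathcal N_j(T_0v)\lesssim(k\ell^3+\ell)\mathcal N_j(v)\lesssim k^{-7/20}\mathcal N_j(v),\qquad j=1,2. \tag{5.7}$$

On functions supported in $\operatorname{supp}\chi$, use the norm
$$\|v\|_*=\mathcal N_0(W^{1/2}v)+k^{-3/10}\mathcal N_1(v).$$
By (3.1), $\|v\|_*\lesssim\mathcal N_1(v)$, so (5.7) gives $\|T_0v\|_*\lesssim k^{-1/20}\|v\|_*$.

Split each $V_j$ into a part of size $O(W)$ and a part of size $O(H)$. For the first part use (5.2), (5.3), and (3.1) for the term containing $S$. Note that $(k\ell)^{1/2}=k^{11/40}\le k^{3/10}$. For the second part use (5.6). This gives
$$\|T_1v\|_*\lesssim\varepsilon^{1/2}\mathcal N_0(W^{1/2}v)+rH\,\mathcal N_0(v). \tag{5.8}$$
Thus $T=T_0+T_1$ has norm at most $1/2$ for both values of $t$, and
$$\mathcal N_0\big(W^{1/2}(1-T)^{-1}z\big)\lesssim\mathcal N_1(z). \tag{5.9}$$

*Step 2: a gain for regular sources.* Let $v=(1-T_0)^{-1}z$. By (5.7), $\mathcal N_2(v)\lesssim\mathcal N_2(z)$. The lower bound on the nonzero values of $W_j$ implies $\|W_j\|_{L^{n/3}}\lesssim H^{-1/2}$. With $w$ fixed, the embedding $H^2(\mathbb R^n)\subset L^{2n/(n-3)}$ therefore gives $\mathcal N_0(W^{1/2}v)\lesssim H^{-1/4}\mathcal N_2(v)$. Since $(1-T)^{-1}z=v+(1-T)^{-1}T_1v$, (5.8) yields
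$$\mathcal N_0\big(W^{1/2}(1-T)^{-1}z\big)\lesssim(H^{-1/4}+rH)\,\mathcal N_2(z). \tag{5.10}$$

*Step 3: cutoffs.* Let $\chi_1(m)\chi_2(w)$ equal $1$ on $B_1$ and be supported in $B_2$. With $L=(L_1,L_2)$,
$$\chi_1\chi_2u=(1-T)^{-1}\mathbf R\big(\chi_1\chi_2f+F'+F''\big),\qquad F'=\chi_1[L,\chi_2]u,\quad F''=[L,\chi_1]\chi_2u .$$
The structure of $L_1-L_2$, together with $\nabla_m\chi_2=0$, gives
$$F_1'-F_2'=O\big((r\ell)^{-1}\big)\nabla_mu+O\big((r\ell)^{-1}\big)u+\partial\big(O(\ell)u\big).$$
Moreover,
$$F_1'+F_2'=\sum_{|\gamma|\le1}\partial^\gamma\big(O((r\ell)^{|\gamma|-2})u\big),\qquad F''=\sum_{|\gamma|\le1}\partial^\gamma\big(O(\ell^{|\gamma|-2})u\big).$$
The coefficients in $F'$ are supported in $|w|\ge r\ell$, and those in $F''$ in $|m|\ge\ell$.

Split $f$, and every function under the outer derivatives above, by multiplying by $1_{w_1>0}$ and $1_{w_1<0}$. These factors commute with $\nabla_m$. Use $t=\tau/4$ for the first part and $t=4\tau$ for the second, so that $e^{tw_1}=\varpi$ on each part. The terms of the Neumann series do not depend on $t$, so we may estimate the two parts separately.

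Apply (5.6) and (5.9) to $f$, apply (5.5) and (5.9) to $F'$, and apply (5.6) with $j=2$ and (5.10) to $F''$. These give the three terms in the statement. Finally, both weights are comparable to $1$ on $|w|<1/\tau$. ∎

## 6. The general case

We return to the setting of Section 4. For $U$ as in Theorem 2.4, put $u=(h(x)h(y))^{(n-2)/2}U$. The conformal transformation law for the Laplacian gives
$$(D_j+V_j)u=f_j,\qquad|f_j|\simeq h^n|\mathcal P_jU|,$$
where $V_j$ is $h^2Q_j$, acting in the corresponding variable, plus a scalar of size $O(s^2h^2)$.

Let $H=s^{N/2}$ and $Q_j^\sharp=Q_j1_{|Q_j|>s^2H}$, and put
$$W=h(x)^2|Q_1^\sharp(x)|+h(y)^2|Q_2^\sharp(y)|,\qquad\varepsilon=\sum_j\|Q_j^\sharp\|_{L^{n/2}} .$$
Then $|V_j|\lesssim s^2h^2H+W$, and $\varepsilon\to0$ as $s\to\infty$.

**Lemma 6.1.** *For large $s$,*
$$\int k^2W|u|^2d\nu\lesssim\mathcal E(u)+\int k^{2n+2}\rho^2|f|^2d\nu .$$

*Proof.* Fix a large constant $k_0$. The region $k\le 2k_0$ is covered by Lemma 4.1 and Hölder's inequality.

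Consider a point $(x_0,y_0)$ where $k\ge k_0$. Rescale the metric to $\tilde g=s^2h(x_0)^2\hat g$, which has uniformly bounded geometry and curvature at most $-c/s$. Denote its distance by $\tilde\rho$, and let $r=\tilde\rho(x_0,y_0)\lesssim s^{1-N}$. We use the notation of Section 5, with $k$ evaluated at $(x_0,y_0)$.

Put $e_1=\nabla_x\tilde\rho(x_0,y_0)$. Choose a function $b=O(r)$ in $C^\infty$ with $b(x_0)=0$ and $\nabla b(x_0)=-c'(r/s)e_1$, where $c'>0$ is small. For $x$ use normal coordinates of $e^{2b}\tilde g$ at $x_0$. For $y$ use normal coordinates of $\tilde g$ at $y_0$. Take the two frames to be parallel along the joining geodesic, with first vector $e_1$.

The two charts, and the metrics expressed in them, differ by $O(r)$ in $C^\infty$. After we multiply the first equation by $e^{-2b}$, the hypotheses of Proposition 5.2 hold. Here we use the scale invariance of the $L^{n/2}$ norm and the bound $rH\lesssim s^{1-N/2}$.

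The function $\tilde\rho/r$ is uniformly smooth in $(m,w/r)$ near $0$. Indeed, in a fixed chart $\tilde\rho^2$ is a quadratic form with smooth coefficients in the difference of the two points, and this difference divided by $r$ is uniformly smooth and of size one. By (3.2), the factor $e^{2b}$ adds $c'(r/s)(x_1^2-|x^\perp|^2)$ to the Hessian of $\tilde\rho$. So (3.4) and Taylor's formula give, on $B_4$,
$$\tilde\rho-r\ge w_1+c\Big(\frac{|w^\perp|^2}r+\frac rs|x|^2\Big)-Cr\ell^3 .$$
Note that $\tau r\ell^3=k\ell^3\le1$.

On $B_4$ the relative variation of $\rho$ is $O(\ell)$, which is much smaller than $\rho/a-1\simeq k^{-1/4}$. Hence the weight $\mathsf w=(\mu/\mu(x_0,y_0))^{1/2}$ has logarithmic derivative in $[\tau/2,2\tau]$ with respect to $\tilde\rho$. It follows that
$$\varpi\lesssim\mathsf w\exp\Big(-\frac{\tau|w_1|}4-\frac{ck|w^\perp|^2}{r^2}-\frac{ck|x|^2}s\Big).$$
The exponential is at most $e^{-ck^{1/10}}$ where $|w|\ge r\ell$, and at most $e^{-ck^{1/10}/s}$ where $|m|\ge\ell$. By the choice of $N$,
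$$(H^{-1/4}+rH)\,e^{-ck^{1/10}/s}\lesssim s^{-10(n+4)}e^{-ck^{1/10}/s}\lesssim k^{-n-4}.$$

Next, $|\nabla_mu|\lesssim|\nabla_xu+\nabla_yu|+r|\nabla u|+|u|$. The Caccioppoli inequality on balls of radius $1/\tau$ gives
$$r\|\mathsf w\nabla u\|_{B_2}\lesssim k\|\mathsf wu\|_{B_3}+r\|\mathsf wf\|_{B_3}.$$
On $B_0=\{|m|<1/k,\ |w|<1/\tau\}$ we have $\mathsf w\simeq1$. Proposition 5.2 therefore gives, in the rescaled units,
$$\int_{B_0}\mathsf w^2W|u|^2\lesssim\int_{B_3}\mathsf w^2\Big(r^2|f|^2+k^{-2n-4}\big(|\nabla_xu+\nabla_yu|^2+|u|^2\big)\Big).$$

Return to $\hat g$, which replaces $r$ by $\rho$ and the last $|u|^2$ by $s^2h^2|u|^2$. In the original coordinates, $B_0$ contains the set
$$s|x-x_0|<c/k,\qquad|(x-y)-(x_0-y_0)|<c|x_0-y_0|/k .$$
The box $B_3$ lies in the corresponding set with $c/k$ replaced by $C\ell$. The ratio of their volumes is $O(k^{2n})$, and $k,\rho,h$ vary by bounded factors on $B_3$. Multiply the last estimate by $k^2\mu\rho^{-1}/|B_0|$, evaluated at the center, and integrate over centers. Fubini's theorem and Lemma 4.1 finish the proof. ∎

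*Proof of Theorem 2.4.* We must regularize $u$ before applying Proposition 4.2. Cover $\operatorname{supp}u\cap\{\rho>a\}$ by the halves of balls $\mathcal B_i$ of radius $r_i=c\rho/k$, with bounded overlap. On each ball, $\rho,k,\mu$ vary by bounded factors. Take a partition of unity $\chi_i$ subordinate to the half balls, with $|\nabla^j\chi_i|\lesssim r_i^{-j}$.

Let $z_i\in H_0^1(\mathcal B_i)$ solve $(D_1+D_2)z_i=(D_1+D_2)u$. By (3.1), the norms of $D_1u$ and $D_2u$ in $H^{-1}(\mathcal B_i)$ are bounded by a constant times
$$M_i=\varepsilon^{1/2}\|W^{1/2}u\|_{\mathcal B_i}+r_i\big\||f|+s^2h^2H|u|\big\|_{\mathcal B_i}.$$
Thus $\|\nabla z_i\|+r_i^{-1}\|z_i\|\lesssim M_i$.

Since $D_1$ and $D_2$ commute, $(D_1-D_2)(u-z_i)$ is annihilated by the elliptic operator $D_1+D_2$. Its $H^{-1}$ norm is $O(M_i)$, so its $L^2$ norm on the half ball is $O(M_i/r_i)$. The kernel $\tilde u=\sum\chi_i(u-z_i)=u-\sum\chi_iz_i$ is smooth on $\{\rho>a\}$, and
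$$(D_1-D_2)\tilde u=\sum_i\chi_i(D_1-D_2)(u-z_i)-\sum_i[D_1-D_2,\chi_i]z_i .$$
Each summand has norm $O(M_i/r_i)$. Apply Proposition 4.2 to $\tilde u$, and estimate $\mathcal E(u-\tilde u)$ directly. We obtain
$$\mathcal E(u)\lesssim\varepsilon\int k^2W|u|^2d\nu+\int\rho^2|f|^2d\nu+\int(sh\rho H)^2s^2h^2|u|^2d\nu .$$
For large $s$, Lemmas 6.1 and 4.1 allow us to absorb the terms containing $u$. Hence
$$\|h^{1-n/2}u_*\|^2_{L^{2^*}}\lesssim\mathcal E(u)\lesssim\int k^{2n+2}\rho^2|f|^2d\nu .$$
In the original variables this reads
$$\Big\|\Big(\frac{\mu}{h|x-y|}\Big)^{1/2}U\Big\|_{L^{2^*}_xL^2_y}^2\lesssim\sum_j\iint k^{2n+2}\mu\,\frac{|x-y|}h\,|\mathcal P_jU|^2\,dx\,dy .$$
Finally, $\mu\simeq\rho^{1/2}$ for $\rho\ge2a$, and $k^{2n+2}\mu\lesssim\rho^{1/2}1_{\rho>a}$. ∎

## 7. The mixed Green kernel

Assume the hypotheses of Theorem 2.3. We shrink $O$ when necessary.

**Lemma 7.1.** *Off the diagonal, the kernel of $G_j$ solves the equation for $P_j$ in $x$ and its transpose in $y$. Locally,*
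$$\iint_{\delta<|x-y|<2\delta}\big(|G_j|^2+\delta^2|\nabla G_j|^2\big)\lesssim\delta^{4-n},$$
*and $G_j$ acts on test sections by integration against this kernel.*

*Proof.* By Sobolev embedding and duality, $G_j$ has norm $O(\delta^2)$ between the $L^2$ spaces of any two balls of radius $\delta$. If the balls are disjoint, its range consists of solutions, and so does that of its transpose.

By Caccioppoli's inequality, restricting solutions to a proportionally smaller ball has $i$th singular value $O(i^{-1/n})$. A composition of $n$ such restrictions is Hilbert–Schmidt. Thus the kernel has $L^2$ norm $O(\delta^2)$ on each separated pair of balls. Summing over $O(\delta^{-n})$ pairs and using Caccioppoli again proves the estimate.

In particular the kernel is locally integrable across the diagonal. Partition into cubes of side $\delta$. Equal and adjacent cubes contribute $O(\delta^2)$ to the operator norm, so there is no term supported on the diagonal. ∎

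For $x\ne y$, set $K=G_1$ if $y\in\Omega$, and $K=G_2$ if $x\in\Omega$. The hypotheses make this a well defined joint solution.

**Lemma 7.2.** *For some $c>0$, $K$ extends to the pairs $x\ne y$ in $O$ with $\min(x_n,y_n)<c|x-y|$.*

*Proof.* For $z$ near $0$ with $z_n=0$, and small $r$, put
$$A=\{r/3<|x-z|<3r\},\quad A'=\{r/2<|x-z|<2r\},\quad D=B(z,r/4),\quad D'=B(z,2cr).$$
Let $A_0,D_0$ be the parts of $A,D$ where the last coordinate is negative. After rescaling, the metric is close to Euclidean. A fixed chain of three ball inequalities shows that $(A_0,A',A)$ has an exponent $\alpha>0$ independent of $z,r,c$.

Rescale $D$ to the unit ball. Take a cutoff supported in $y_n>-16c$ and equal to $1$ on $\{|y|\le\frac12,\ y_n\ge-8c\}$. Lemma 3.2 applies with the weight $|y+e_n|^{-1}-1+8c$, with $a=O(c)$ and $b\gtrsim1$. So $(D_0,D',D)$ has exponent $1-O(c)$. For small $c$, Lemma 3.3 gives a joint solution on $A'\times D'$ equal to $G_1$ for $y_n<0$.

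Any nonempty intersection of two balls $D'$ is connected and meets $\{y_n<0\}$. The set $D'\cap\Omega$ is also connected. By unique continuation in $y$, these solutions agree with each other and with $K$. This extends $K$ to $\{|y_n|<c|x-y|\}$, and in the same way to $\{|x_n|<c|x-y|\}$.

The intersection of these two sets is preserved when $(x_n,y_n)$ is multiplied by a number in $[0,1]$. Each of its components therefore meets $\Omega\times\Omega$, and the two extensions agree. ∎

**Proposition 7.3.** *$K$ extends as a joint solution to all pairs $x\ne y$ near $(0,0)$.*

*Proof.* Replace $g_{ij}$ by $\delta_{ij}+\chi(x/\epsilon_1)(g_{ij}-\delta_{ij})$, where $\chi$ is supported in the unit ball and equals $1$ near $0$. Shrink $O$ so that the metric is unchanged there. Now $|\sec_g|\lesssim\epsilon_1^{-1}$ and $|\operatorname{Hess}x_n|\lesssim1$, and both vanish for $|x|>\epsilon_1$.

For $\epsilon\ll\epsilon_1$ and $\lambda\ge0$, consider on $\{x_n>-\epsilon\}$ the metric $e^{2b}g$ with
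$$b=-\log(x_n+\epsilon)+\lambda\,e^{-1/(\epsilon-x_n)}1_{x_n<\epsilon}.$$
Everywhere $b'<0<b''$. For $|x|\le\epsilon_1$ we also have $|b'|\ge1/(2\epsilon_1)$ and $b''\ge|b'|/(2\epsilon_1)$. By (3.3), the curvature is negative if $\epsilon_1$ is small. The metric dominates a multiple of the hyperbolic metric, so it is complete. By the Cartan–Hadamard theorem its distance $\rho_\lambda$ is smooth off the diagonal. This distance is continuous and nondecreasing in $\lambda$.

With $R=3/c$, put
$$\mathcal U_\lambda=\{(x,y)\in O^2:\ x\ne y,\text{ and }x\in\Omega\text{ or }y\in\Omega\text{ or }\rho_\lambda(x,y)>R\}.$$
If $\min(x_n,y_n)\ge c|x-y|$, the straight segment gives $\rho_0(x,y)\le2/c$. So Lemma 7.2 defines $K$ on $\mathcal U_0$.

Suppose $K$ is defined on $\mathcal U_\lambda$. Let $\lambda'>\lambda$ and $(x,y)\in\mathcal U_{\lambda'}\setminus\mathcal U_\lambda$. The $\rho_\lambda$-geodesic from $x$ to $y$ has length at most $R$ and must enter $\{x_n<\epsilon\}$. Thus both points lie in
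$$\Sigma=\{c_0|x'|^2\le x_n\le2\epsilon e^R\},$$
which is a compact subset of $O$ if $\epsilon$ is small.

At each point of the compact set $\mathcal Z=\Sigma^2\cap\{\rho_\lambda=R\}$, Lemma 3.4 gives a local extension from $\{\rho_\lambda>R\}$. Both partial gradients of $\rho_\lambda$ are nonzero, so all nearby slices in either variable meet that side. Unique continuation on the slices shows that, after shrinking, the local extension also agrees with $K$ where $x\in\Omega$ or $y\in\Omega$.

Take these neighbourhoods to be balls, and shrink them by a factor of three. If two shrunken balls meet, one lies in the original version of the other, and it meets $\mathcal U_\lambda$. By unique continuation the extensions therefore glue near $\mathcal Z$. By compactness, they cover $\mathcal U_{\lambda'}$ for some $\lambda'>\lambda$.

Also $\mathcal U_\lambda=\bigcup_{\lambda'<\lambda}\mathcal U_{\lambda'}$ for $\lambda>0$. By Zorn's lemma, $K$ extends to $\bigcup_\lambda\mathcal U_\lambda$. This union contains every pair $x\ne y$ in $O$ with $x_n<\epsilon$. ∎

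## 8. The singularity on the diagonal

**Lemma 8.1.** *There is $\eta>0$ such that, for small $\delta$,*
$$\big\|1_{|x|<\eta,\ \delta<|x-y|<2\delta}\,K\big\|^2_{L^{2^*}_xL^2_y}\lesssim\delta^{10/3-n}.$$

*Proof.* Decrease $R_0$ so that $K$ is defined for distinct $x,y\in B(0,3R_0)$. Choose $b_0>0$ small enough that $\{R_0/2\le|x|\le R_0,\ x_n\le b_0\}\subset\Omega$. Define the finite quantities
$$I(R,b)=\iint_{|x|<R_0,\ x_n<b,\ R<|x-y|<R_0}|K|^2 .$$

For small $\eta$, let $\chi$ be supported in $\{|x|<3R_0/4,\ x_n>-2\eta\}$ and equal $1$ on $\{|x|\le R_0/2,\ x_n\ge-\eta\}$. Let $\zeta(w)$ equal $1$ for $|w|\le2$ and vanish for $|w|\ge3$. For $3R\le s^{-N}$ and $0<b\le b_0$, apply Theorem 2.4 with
$$U=\chi(x)\,\zeta\big((x-y)/R\big)K,\qquad a=6Re^{-s\psi(b)} .$$
On the right side, only points with $x_n<b$ and $|x-y|>R_-:=Re^{-s(\psi(b)+4\eta)}$ contribute, and $h^{-3/2}\le e^{6\eta s}$ there.

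Terms containing derivatives of $\zeta$ are estimated by Caccioppoli's inequality. The other terms lie where $x\in\Omega$, so Lemma 7.1 applies to them. We obtain
$$\big\|1_{\mathcal A}\,h^{-3/4}|x-y|^{-1/4}K\big\|_{L^{2^*}_xL^2_y}^2\le C_\eta e^{6\eta s}\big(R^{-4}I(R,b+R)+1+R_-^{7/2-n}\big), \tag{8.1}$$
where $\mathcal A=\{\chi(x)=1,\ 24Re^{s(\psi(x_n)-\psi(b))}<|x-y|<2R\}$.

We first derive a rough bound, with $\eta$ fixed. Set
$$s_j=2^js_*,\qquad R_{(j)}=s_j^{-2N},\qquad b_{j+1}=b_j-C_1/s_j.$$
Choose $C_1$ large depending on $N$, and then $s_*$ so large that all $b_j\ge b_0/2$. Use (8.1) with $s=s_j$, $R=R_{(j)}$ and $b=b_j-R_{(j)}$. Then $\mathcal A$ contains all pairs with $\chi(x)=1$, $x_n<b_{j+1}$ and $R_{(j+1)}<|x-y|\le R_{(j)}$. Where $\chi\ne1$ we use Lemma 7.1. This gives
$$I(R_{(j+1)},b_{j+1})+1\le e^{Cs_j}\big(I(R_{(j)},b_j)+1\big).$$
Since $\sum_{i<j}s_i\le s_j$, it follows that
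$$I(R,b_0/2)\le C\exp\big(CR^{-1/(2N)}\big).$$

Now apply (8.1) with $b=b_0/4$, $R=s^{-N}/3$, and a new, smaller $\eta$. The rough bound gives $R^{-4}I(R,b+R)\le e^{C\sqrt s}$. Put $\delta=e^{-s(\psi(b)-2\eta)}$. For large $s$, the set $\mathcal A$ contains the shell in the statement, and $R_-\ge\delta e^{-7\eta s}$. The squared norm on that shell is therefore at most
$$C_\eta e^{C_n\eta s}\delta^{1/2}(1+\delta^{7/2-n})\lesssim e^{C_n\eta s}\delta^{7/2-n}.$$
Choose $\eta$ so small that $e^{C_n\eta s}\le\delta^{-1/6}$. As $s$ varies, $\delta$ takes all small values. ∎

*Proof of Theorem 2.3.* Let
$$K_\delta(z)^2=\delta^{-2n}\iint_{|x-z|<10\delta,\ \delta/2<|x-y|<4\delta}|K|^2.$$
Lemma 8.1 and Minkowski's inequality give $\|K_\delta\|_{L^{2^*}(|z|<\eta/2)}\lesssim\delta^{5/3-n}$.

For a function $F$ supported in $B(0,\eta/3)$, let $F^\delta(z)$ be its $L^{n/2}$ mean over $B(z,10\delta)$. Then $\|F^\delta\|_{L^{n/2}}+\delta^2\|F^\delta\|_{L^\infty}\lesssim\|F\|_{L^{n/2}}$. Since $n\ge3$, it follows that
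$$\|F^\delta\|_{L^{2^*}}\lesssim\min\big(\delta^{-3/2}\|F\|_{L^{n/2}},\|F\|_{L^\infty}\big).$$

We have $n/(n-2)\le2n/(n-1)$. So the Caccioppoli and Sobolev inequalities in dimension $2n$ bound the local $L^{n/(n-2)}$ means of $K$ by $K_\delta$. By Hölder's inequality,
$$\begin{aligned}\iint_{\delta<|x-y|<2\delta}|F_1(x)||K||F_2(y)|&\lesssim\delta^n\int K_\delta F_1^\delta F_2^\delta\,dz\\ &\lesssim\min\big(\delta^{1/6}\|F_1\|_{L^{n/2}},\ \delta^{5/3}\|F_1\|_{L^\infty}\big)\|F_2\|_{L^{n/2}}.\end{aligned}\tag{8.2}$$
The roles of $F_1,F_2$ on the right can be exchanged. Summing over dyadic $\delta$, we see that $K$ defines an absolutely convergent integral operator $\mathcal K:L^{n/2}\to L^{n/(n-2)}$ on $B(0,\eta/3)$.

Trivialize $E$, and take $\chi_0\in C_c^\infty(B(0,\eta/3))$ equal to $1$ on $O'=B(0,\eta/4)$. Put $C_2=\mathcal KP_2(\chi_0I)\in L^{n/(n-2)}$. We claim that
$$\mathcal KP_2\phi=C_2\phi\quad\text{in }O',\qquad\phi\in C_c^\infty(O'). \tag{8.3}$$
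Indeed, $\phi^x=\phi-\chi_0\phi(x)$ vanishes at $x$. Since $\mathcal P_2K=0$ off the diagonal, for almost every $x$,
$$\int K(x,y)P_2\phi^x\,dV_g(y)=\int K(x,y)P_2\big(\zeta((\cdot-x)/\delta)\phi^x\big)\,dV_g(y).$$
The last integrand is bounded by $C|K|(\delta^{-1}+|Q_2(y)|)1_{|x-y|<3\delta}$. By (8.2) the integral tends to zero in $L^1_x$, which proves (8.3).

The transposed argument gives a matrix $C_1\in L^{n/(n-2)}$ with $\mathcal K^tP_1^t\phi'=C_1^t\phi'$ for test sections $\phi'$ of $E^*$. We now evaluate $\langle P_1^t\phi',\mathcal KP_2\phi\rangle$ in both orders, as (8.2) permits. This gives $P_1(C_2\phi)=C_1P_2\phi$ in distributions, that is,
$$(C_2-C_1)\nabla^*\nabla\phi-2\nabla C_2\cdot\nabla\phi+(\nabla^*\nabla C_2+Q_1C_2-C_1Q_2)\phi=0 .$$
As $\phi$ is arbitrary, $C_1=C_2$, $\nabla C_2=0$, and $Q_1C_2=C_2Q_2$.

For $x\in\Omega$ we have $K=G_2$, so $C_2=I$ on $\Omega\cap O'$. Here Lemma 7.1 extends by density to the input $P_2\phi\in L^{n/2}\subset H^{-1}$. Since $C_2$ is parallel, it equals $I$ throughout $O'$. Hence $Q_1=Q_2$ in $O'$. ∎

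## 9. The inverse problem

*Proof of Theorems 2.1 and 2.2.* By the Weitzenböck identity, $-\Delta$ is a connection Laplacian plus a known smooth endomorphism. Thus Theorem 2.3 applies in both settings.

Push the boundary outwards by a small nonzero bump function supported in $\Gamma$. This gives a smooth connected manifold $\tilde M\supset M$. Let $D$ be the interior of $\tilde M\setminus M$. Extend the metric, bundle and connection smoothly, and extend both potentials by the same $V\in C_c^\infty(D)$.

Let $\mathcal V=\{u\in H^1(\tilde M):\pi u|_{\partial\tilde M}=0\}$. The forms $\mathfrak a(u,v)+(Q_ju|v)$ define Fredholm operators $P_j:\mathcal V\to\mathcal V^*$ of index zero. This uses Gaffney's inequality in the Hodge case [T, Section 5.9], and the compactness of multiplication by $Q_j$.

Choose $V$ to minimize $\dim\ker P_1$. Suppose this dimension is positive, and take nonzero $u\in\ker P_1$ and $v\in\ker P_1^*$. They are smooth in $D$ and vanish on no open set. So $(V'u|v)\ne0$ for some smooth endomorphism $V'$ compactly supported in $D$. The finite dimensional reduction of $P_1+\epsilon V'$ to the kernel and cokernel is $\epsilon(V'\cdot|\cdot)+O(\epsilon^2)$. This is nonzero for small $\epsilon\neq0$, contradicting minimality. Thus $P_1$ has an inverse $G_1$.

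Let $F\in C_c^\infty(D)$ and $u_1=G_1F$. The restriction of $u_1$ to $M$ defines an element of $C^\pi_{Q_1}(\Gamma)$. Let $u_2$ be a solution for $Q_2$ in $M$ defining the same element, and extend it by $u_1$ outside $M$. The traces agree on $\Gamma$, so $u_2\in\mathcal V$.

On $\partial M$, the distribution $Bu_2-Bu_1$ vanishes on $\Gamma$, and its $1-\pi$ component vanishes everywhere. It therefore annihilates traces of elements of $\mathcal V$, and $P_2u_2=F$ on $\tilde M$. In particular every element of $\ker P_2^*$ vanishes on $D$, hence identically. So $P_2$ has an inverse $G_2$, and $G_1=G_2$ on $D\times D$.

Fix a ball in $D$. Let $\tilde\Omega$ be the largest connected open subset of the interior of $\tilde M$ that contains this ball and on which $Q_1=Q_2$. Apply unique continuation first to $(G_1-G_2)F$, with $F$ supported in the ball. Then apply it to $(G_1-G_2)^*F'$, with $F'$ supported in $\tilde\Omega$. This shows that $G_1=G_2$ on $\tilde\Omega\times\tilde\Omega$.

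If $\tilde\Omega$ is not the whole interior, some coordinate ball in $\tilde\Omega$ touches $\partial\tilde\Omega$ at an interior point $z$. Take normal coordinates to a smaller sphere that is internally tangent to this ball at $z$. Near $z$, the set $\tilde\Omega$ then contains $\{x_n<c_0|x'|^2\}$ for some $c_0>0$. Theorem 2.3 gives $Q_1=Q_2$ near $z$, contradicting maximality.

The last assertion of Theorem 2.1 follows by taking $\Gamma=\Gamma_D\cap\Gamma_N$. ∎

## 10. Appendix

*Proof of Lemma 3.1.* By scaling, take $R=1$. The symbol vanishes simply on the sphere $\{\xi_1=0,\ |\xi|=1\}$, and away from it the Sobolev inequality suffices. Let $u_\delta$ be the part of $u$ with frequencies at distance about $\delta$ from this sphere. The Stein–Tomas theorem says that Fourier extension maps $L^2(S^{n-2})$ to $L^{2^*}(\mathbb R^{n-1})$. Combining it with Bernstein's inequality in the first variable gives $\|u_\delta\|_{L^{2^*}}\lesssim\delta^{1/n}\delta^{1/2}\|u_\delta\|$. Sum over dyadic $\delta<1$. ∎

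*Proof of Lemma 3.2.* Let $P$ be $P_j$ or its transpose. It suffices to prove
$$\|e^{\tau\varphi}u\|_{H^1}\lesssim\tau^C\|e^{\tau\varphi}Pu\| \tag{10.1}$$
for large $\tau$ and $u\in H^1$ supported in $\operatorname{supp}\chi$. Applied to $\chi$ times a solution, this gives $\|u\|_{A'}\lesssim\tau^C(e^{a\tau}\|u\|_{A_0}+e^{-b\tau}\|u\|_A)$, and we optimize in $\tau$.

Fix a point $z$ near $\operatorname{supp}\chi$. By (3.2), a conformal change makes $\operatorname{Hess}\varphi(z)$ positive definite. Indeed, choose $db$ to remove the mixed entries between $\nabla\varphi$ and its orthogonal complement, and to make the entry along $\nabla\varphi$ small and positive. In normal coordinates for the new metric, $\varphi\ge\varphi(z)+\xi_0\cdot x+c|x|^2$, with constants uniform in $z$.

Let $\ell=\tau^{-2/5}$, let $p$ be the symbol of the flat Laplacian conjugated by $e^{\tau\xi_0\cdot x}$, and put
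$$\|v\|_X^2=\int(|p|+\tau/\ell)|\hat v|^2.$$
The localization lemma [HT, Lemma 2.2], after rescaling, gives $\|v\|_X\lesssim\|p(D)v\|_{X^*}$ for $v$ supported in $|x|<2\ell$.

We have $\|\nabla v\|^2+\tau^2\|v\|^2\lesssim\tau\ell\|v\|_X^2$. So the error from freezing the metric has norm $O(\tau\ell^3)$ from $X$ to $X^*$, and the smooth lower order terms have norm $O(\ell)$. By Lemma 3.1, the potential has norm $O(\|Q_j\|_{L^{n/2}(|x|<2\ell)})$. All three tend to zero, so the estimate also holds for the conjugated operator $P$.

Apply it to $u$ cut off at scale $\ell$. Convexity of $\varphi$ then gives
$$\|e^{\tau\varphi}u\|_{H^1(|x|<1/\tau)}\lesssim\tau^C\big(\|e^{\tau\varphi}Pu\|+e^{-c\tau^{1/5}}\|e^{\tau\varphi}u\|_{H^1}\big).$$
Summing over $O(\tau^n)$ centers and absorbing the last term proves (10.1). ∎

*Proof of Lemma 3.3.* Let $R$ be restriction to $A_0$, acting on the Hilbert space of square integrable solutions in $A$. Let $E_j$, $j\ge0$, be the spectral projection of $R^*R$ to $(4^{-j-1},4^{-j}]$. With these operators acting in $x$, put
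$$K_j=(R^*R)^{-1}E_jR^*\big(K|_{A_0\times D}\big).$$
This is a joint solution on $A\times D$, equal to $E_jK$ on $A\times D_0$. It satisfies
$$\|K_j\|_{A_0\times D_0}\lesssim2^{-j},\qquad\|K_j\|_{A\times D_0}+\|K_j\|_{A_0\times D}\lesssim1,\qquad\|K_j\|_{A\times D}\lesssim2^j .$$
Interpolating in each variable gives $\|K_j\|_{A'\times D'}\lesssim2^{j(1-\alpha-\beta)}$. Thus $\sum K_j$ converges to the required solution. ∎

*Proof of Lemma 3.4.* Use normal coordinates centered at $x_0$ and $y_0$. The Hessian of $\rho$ dominates $2c(|\xi^\perp|^2+|\eta^\perp|^2)$ for some $c>0$. Let $\varphi_1,\varphi_2$ vanish at $0$, with gradients equal to the partial gradients of $\rho$, and with Hessian $c|\xi^\perp|^2-\frac c4|\xi|^2$. These are Carleman weights near $0$, and locally
$$\rho-\rho(x_0,y_0)\ge\varphi_1(x)+\varphi_2(y).$$

Fix small $r,\epsilon>0$, and let $\delta$ be much smaller. Put $\tilde\varphi=\varphi_1-\epsilon|x|^2+\delta^3$ and
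$$A=\{|x|<r,\ \varphi_1>-\delta\},\quad A_0=\{|x|<r,\ \varphi_1>\delta+\delta^3\},\quad A'=\{|x|<r/2,\ \tilde\varphi>0\}.$$
Take a cutoff supported in $A\cap\{\varphi_1<\delta+3\delta^3\}$ and equal to $1$ on $\{|x|\le r/2,\ -\delta+\delta^3\le\varphi_1\le\delta+2\delta^3\}$.

Since $|\varphi_1|\lesssim|x|$, the derivatives of this cutoff are supported in two sets. One lies in $A_0$ and has $\tilde\varphi\le\delta-c'\delta^2$. The other has $\tilde\varphi\le-\delta-c'\delta^2$. Apply Lemma 3.2 to $A'\cap\{\varphi_1<\delta+2\delta^3\}$. The rest of $A'$ lies in $A_0$, so $(A_0,A',A)$ has an exponent greater than $1/2$.

Define $D_0,D',D$ in the same way from $\varphi_2$. The closure of $(A\times D_0)\cup(A_0\times D)$ lies on the given side, so Lemma 3.3 provides a joint solution on $A'\times D'$, which contains $(0,0)$.

Follow the gradient curves with $\varphi_1(x)=\varphi_2(y)=\sigma$, for $0<\sigma\le2\delta$. This path lies in $A'\times D'$ and on the given side, and it ends in $A_0\times D_0$. By unique continuation along it, the new solution agrees with the given one on that side near $(0,0)$. ∎

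## References

[CFKU] C. I. Cârstea, A. Feizmohammadi, K. Krupchyk, G. Uhlmann, *The anisotropic Calderón problem and its linearizations from local boundary measurements*, arXiv:2612.32591.

[CJLT] L. Chen, Y. Jiang, H. Liu, L. Tao, *Determining Schrödinger potentials on Riemannian manifolds*, arXiv:2609.18711.

[CST] F. J. Chung, M. Salo, L. Tzou, *Partial data inverse problems for the Hodge Laplacian*, Anal. PDE 10 (2017); arXiv:1310.4616.

[DKN] T. Daudé, N. Kamran, F. Nicoleau, *Non-uniqueness results for the anisotropic Calderón problem with data measured on disjoint sets*, Ann. Inst. Fourier 69 (2019), 119–170.

[H] B. Haberman, *Uniqueness in Calderón's problem for conductivities with unbounded gradient*, Comm. Math. Phys. 340 (2015).

[HT] B. Haberman, D. Tataru, *Uniqueness in Calderón's problem with Lipschitz conductivities*, Duke Math. J. 162 (2013).

[I] V. Isakov, *On uniqueness in the inverse conductivity problem with local data*, Inverse Probl. Imaging 1 (2007).

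[KRS] C. E. Kenig, A. Ruiz, C. D. Sogge, *Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators*, Duke Math. J. 55 (1987).

[KS] C. E. Kenig, M. Salo, *The Calderón problem with partial data on manifolds and applications*, Anal. PDE 6 (2013).

[KSU] C. E. Kenig, J. Sjöstrand, G. Uhlmann, *The Calderón problem with partial data*, Ann. of Math. 165 (2007).

[O1] OpenAI, *Smooth anisotropic uniqueness in the Calderón problem from one boundary patch*, preprint (2026), github.com/openai/math.

[O2] OpenAI, *Determination of a metric and a unitary connection from one boundary patch*, preprint (2026), github.com/openai/math.

[SU] J. Sylvester, G. Uhlmann, *A global uniqueness theorem for an inverse boundary value problem*, Ann. of Math. 125 (1987).

[T] M. E. Taylor, *Partial Differential Equations I*, Springer.

[Z] V. P. Zahariuta, *Separately analytic functions, generalizations of Hartogs' theorem, and envelopes of holomorphy*, Math. USSR-Sb. 30 (1976).
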